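\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{te}{Theorem}[section]
\newtheorem{prop}[te]{Proposition}
\newtheorem{co}[te]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[te]{Definition}
\newtheorem{os}[te]{Remark}
\newtheorem{ex}[te]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title[Dependent components and inverse multivariate subordinators]
{Markov processes with dependent components time-changed by inverses of
multivariate subordinators: governing equations in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Random time-change, multivariate subordinators, fractional
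operators, Kolmogorov equations, anomalous diffusion, Doob transform}

\begin{abstract}
Beghin, Macci and Ricciuti found a forward equation of fractional type for
two independent Markov processes time-changed by the inverse of a bivariate
subordinator. We treat every dimension and arbitrary dependence between the
Markov components. The subordinator may have a drift, and no densities are
assumed. We prove that a backward equation always holds and determines the
law. The forward equation holds for all subordinators if and only if the
Markov process satisfies a commutation relation. This relation is satisfied
by independent components and by all L\'evy processes, but not by correlated
Ornstein--Uhlenbeck processes. Finally, for any given subordinator, we find
all uniformly elliptic diffusions with smooth bounded coefficients for which
the forward equation holds. The ergodic ones among them have independent
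components.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $H=(H_1,\dots,H_d)$ be a multivariate subordinator in the sense of
\cite{BPS}, that is, a L\'evy process with values in $[0,\infty)^d$, and let
\[
L_j(t)=\inf\{r\geq 0: H_j(r)>t\}
\]
be the inverse of its $j$-th component. Given a Markov process
$X=(X_1,\dots,X_d)$ independent of $H$, we study the random field
\begin{equation}\label{Y}
Y(t)=\bigl(X_1(L_1(t_1)),\dots,X_d(L_d(t_d))\bigr),\qquad t\in[0,\infty)^d .
\end{equation}
For $t_1=\dots=t_d$ this is the model of anisotropic subdiffusion proposed by
Beghin, Macci and Ricciuti \cite{BMR}, in which each coordinate of a particle
has its own trapping periods.

With one clock and one time variable the theory is well developed; see
\cite{BM,MS,Toaldo,Chen}. In that case both Kolmogorov equations of $X$
survive the time-change, once the time derivative is replaced by a generalized
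fractional derivative. The main result of \cite{BMR} (Theorem 4.1 there) is a
bivariate version of the forward equation. Suppose that $d=2$, that $H$ has no
drift, that $X_1$ and $X_2$ are \emph{independent} and start at $0$, and that
$H$ and $X$ have densities. Then the density $p$ of $Y(t)$ satisfies
\begin{equation}\label{old}
\D_t\,p(t,y)=\mathcal G\,p(t,y),\qquad y_j\neq 0\ \text{for all } j,
\end{equation}
where $\mathcal G$ is the dual of the generator $A$ of $X$ and $\D_t$ is the
non-local operator whose symbol is the Laplace exponent of $H$. The proof
rests on separate equations for the absolutely continuous and singular parts
of the law of $(L_1(t_1),L_2(t_2))$, and higher dimensions are left open.

Iafrate and Ricciuti \cite{IR} placed this model in the theory of
multiparameter processes. They treated bivariate operator stable clocks, and
also fields with any number of mutually independent inverse subordinators.
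Vishwakarma and Kataria \cite{VK} obtained an equation for a two-parameter
Poisson process with two dependent clocks. For $H_1=\dots=H_d$, equations with
several time variables appear in the work of Baule and Friedrich
\cite{BF1,BF2}, Veillette and Taqqu \cite{VT} and Busani \cite{Busani} on
finite-dimensional laws of inverse subordinators and of random walk limits. We
know of no earlier result for a general Markov process with dependent
components. Yet dependence is the usual situation in an anisotropic medium: it
arises as soon as the diffusion matrix is not diagonal or a force couples the
coordinates.

We now describe the results and the plan of the paper. We assume only that
each $H_j$ is strictly increasing and that $X$ has the usual Feller
continuity. Section 2 defines $\D_t$ and proves the fact needed for
uniqueness. Section 3 gives a single equation for the whole law of
$(L_1(t_1),\dots,L_d(t_d))$. For Lipschitz test functions it holds at every
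$t\in(0,\infty)^d$, with no smoothness assumption on the L\'evy measure.

Section 4 contains the main result, Theorem \ref{main}. Let $P_r$ be the
semigroup of $X$ and put $Q_sf(x)=\E_xf(X_1(s_1),\dots,X_d(s_d))$. We show
that the backward equation
\[
\D_t\,\E_xf(Y(t))=A_x\,\E_xf(Y(t))
\]
holds for every $X$ and has a unique solution. The forward equation
\[
\D_t\,\E_xf(Y(t))=\E_x(Af)(Y(t))
\]
holds for all $x$, $f$ and $H$ if and only if
\begin{equation}\tag{C}\label{C}
P_rQ_s=Q_sP_r\qquad\text{for all } r\geq0,\ s\in[0,\infty)^d .
\end{equation}
Under \eqref{C} it is valid on the whole state space, including the
hyperplanes excluded in \eqref{old}, and it too has a unique solution.
Condition \eqref{C} covers independent components and L\'evy processes with
any dependence. If $d=2$, or if $X$ has some regularity, then the forward
equation for a \emph{single} arbitrary $H$ already forces \eqref{C}.

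In Section 5 we solve \eqref{C} for smooth uniformly elliptic diffusions. Up
to a change of scale in each coordinate, the solutions consist of two
independent blocks. One is a correlated Brownian motion with drift. The other
has drift $\nabla\log h$, where $h$ solves a Schr\"odinger equation in each
variable separately. It follows that, for ergodic diffusions of this class,
the independence assumed in \cite{BMR} is necessary.

\medskip

\textit{Notation:} We write $\R_+=[0,\infty)$ and $O=(0,\infty)^d$. For
$s\in\R^d$ we put $|s|=\sum_j|s_j|$ and
$\operatorname{supp}s=\{j:s_j\neq0\}$. Inequalities and the positive part
$s^+$ are understood componentwise. The coordinate vectors are $\ee_j$, and
$\ee_I=\sum_{j\in I}\ee_j$, $\ee=(1,\dots,1)$, $x_I=(x_j)_{j\in I}$. The
supremum norm is $\|\cdot\|$. Positive constants $c,C$ may change from line to
line.

\section{Multivariate subordinators}

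\subsection{Preliminaries}

The law of $H$ is given by $\E e^{-\eta\cdot H(r)}=e^{-rS(\eta)}$, where
\[
S(\eta)=b\cdot\eta+\int_{\R_+^d}(1-e^{-\eta\cdot y})\,\phi(dy),
\qquad \eta\in\R^d_+ ,
\]
with $b\in\R_+^d$ and $\int\min(1,|y|)\,\phi(dy)<\infty$. The component $H_j$
has Laplace exponent $T_j(\lambda)=S(\lambda\ee_j)$, drift $b_j$ and L\'evy
measure $\nu_j$ on $(0,\infty)$. Throughout the paper every $H_j$ is assumed
to be strictly increasing, that is,
\[
b_j>0\quad\text{or}\quad\nu_j(0,\infty)=\infty,\qquad j=1,\dots,d .
\]
In particular $T_j$ maps $(0,\infty)$ onto itself.

A function $u$ of $t\in\R^d_+$ is always extended to $\R^d$ by
$u(t)=u(t^+)$. With this convention we set
\begin{equation}\label{D}
\D u(t)=\partial_bu(t)+\int_{\R_+^d}\bigl(u(t)-u(t-y)\bigr)\phi(dy),
\qquad t\in O,
\end{equation}
where $\partial_b$ is the derivative along the vector $b$. For $d=1$ this is
the generalized Caputo derivative; see \cite{Kol} for multidimensional
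operators of Caputo type. If $d=2$, $b=0$ and $u$ vanishes on $\partial O$, it
is the operator of \cite{BMR}. Its formal adjoint is
\[
\D^*\psi(t)=-\partial_b\psi(t)
+\int_{\R_+^d}\bigl(\psi(t)-\psi(t+y)\bigr)\phi(dy),\qquad t\in\R^d .
\]
Let $\Lambda$ be a Borel set with $\Lambda+\R^d_+\subset\Lambda$. Using
$|\psi(t)-\psi(t+y)|\leq|y|\int_0^1|\nabla\psi(t+ay)|\,da$ for $|y|\leq1$, and
the triangle inequality for $|y|>1$, we get
\begin{equation}\label{W11}
\int_\Lambda|\D^*\psi|\,dt\leq C\int_\Lambda\bigl(|\psi|+|\nabla\psi|\bigr)dt ,
\end{equation}
where $C$ depends only on $b$ and $\phi$.

\begin{de}
Let $u\in C_b(\R^d_+)$ and $g\in C(O)$. We say that $\D u=g$ \emph{weakly} if
\begin{equation}\label{weak}
\int_{\R^d}u\,\D^*\psi\,dt=\int_O g\,\psi\,dt
\qquad\text{for all }\psi\in C_c^\infty(O).
\end{equation}
We say that $\D u=g$ \emph{classically} if, at every $t\in O$, the derivative
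in \eqref{D} exists, the integral converges absolutely, and their sum is
$g(t)$.
\end{de}

\subsection{An auxiliary result}

The test functions in \eqref{weak} vanish near $\partial O$, so the use of
Laplace transforms needs a justification. We write
$\tilde v(\eta)=\int_Oe^{-\eta\cdot t}v(t)\,dt$.

\begin{prop}\label{laplace}
Let $v,g\in C_b(\R^d_+)$, with $v=0$ on $\partial O$ and $\D v=g$ weakly. Then
$S(\eta)\tilde v(\eta)=\tilde g(\eta)$ for all $\eta\in O$.
\end{prop}

\begin{proof}
Take a smooth non-decreasing $\chi$ which is $0$ on $(-\infty,1]$ and $1$ on
$[2,\infty)$, and put
\[
\psi_\varepsilon(t)=e^{-\eta\cdot t}\prod_j\chi(t_j/\varepsilon),\qquad
\zeta_\varepsilon(t)=e^{-\eta\cdot t}-\psi_\varepsilon(t).
\]
By \eqref{W11} and a cut-off at infinity, \eqref{weak} holds for
$\psi_\varepsilon$. Since $v=0$ outside $O$ and
$\D^*e^{-\eta\cdot t}=S(\eta)e^{-\eta\cdot t}$, it suffices to show that
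$\int_Ov\,\D^*\zeta_\varepsilon\,dt\to0$ as $\varepsilon\to0$.

Let $\Lambda_M=\{t\in\R^d_+:|t|\geq M\}$, $M\geq0$. The integral
$\int\varepsilon^{-1}\chi'(a/\varepsilon)\,da$ equals $1$, so \eqref{W11}
gives $\int_{\Lambda_M}|\D^*\zeta_\varepsilon|\,dt\leq Ce^{-cM}$, uniformly in
$\varepsilon$. Moreover $\D^*\zeta_\varepsilon=0$ on
$(2\varepsilon,\infty)^d$. Hence
\[
\Bigl|\int_Ov\,\D^*\zeta_\varepsilon\,dt\Bigr|
\leq C\sup\bigl\{|v(t)|:|t|\leq M,\ \min_jt_j\leq2\varepsilon\bigr\}
+C\|v\|e^{-cM}.
\]
Let $\varepsilon\to0$ and then $M\to\infty$.
\end{proof}

\section{Inverses of multivariate subordinators}

For $t\in\R^d$ put $L(t)=(L_1(t_1),\dots,L_d(t_d))$. Almost surely, each $L_j$
is continuous and non-decreasing, vanishes on $(-\infty,0]$ and is positive on
$(0,\infty)$. In particular $L(t)=L(t^+)$. We shall use the inclusions
\begin{equation}\label{incl}
\{H_j(r)<t_j\}\subset\{L_j(t_j)>r\}\subset\{H_j(r)\leq t_j\}.
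\end{equation}

\subsection{Distributional properties}

We need only the following elementary facts. The exponential levels in (iii)
are familiar from the L\'evy-frailty construction of Marshall--Olkin laws
\cite{MaiS}.

\begin{prop}\label{basic}
\begin{itemize}
\item[(i)] For $r\geq0$, the inverse $L^{(r)}$ of $H(r+\cdot)-H(r)$ is a copy
of $L$ independent of $H(r)$, and
\[
L^{(r)}(t-H(r))=(L(t)-r\ee)^+ .
\]
In particular $(L(t)-r\ee)^+\leq L^{(r)}(N\ee)$ whenever $t\leq N\ee$.
\item[(ii)] $\E e^{c|L(t)|}<\infty$ for all $c$ and $t$. For $\delta>0$ we
have $\PP(\max_jH_j(r)\geq\delta)\leq C_\delta\,r$.
\item[(iii)] Let $\theta_1,\dots,\theta_d$ be independent standard exponential
variables, independent of $H$. For $\eta\in O$ and $I\neq\emptyset$, the
variable $\min_{j\in I}L_j(\theta_j/\eta_j)$ is exponential with rate
$S(\sum_{j\in I}\eta_j\ee_j)$.
\end{itemize}
\end{prop}

\begin{proof}
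In (i), the $j$-th component of each side is
$\inf\{a\geq0:H_j(r+a)>t_j\}$. For (ii), Markov's inequality gives
\[
\PP(L_j(t_j)>r)\leq e^{\lambda t_j-rT_j(\lambda)},\qquad
\PP(H_j(r)\geq\delta)\leq\frac{1-e^{-rT_j(1)}}{1-e^{-\delta}},
\]
and $T_j(\lambda)$ can be made arbitrarily large. For (iii), by \eqref{incl}
the minimum exceeds $r$ with probability
$\E\exp(-\sum_{j\in I}\eta_jH_j(r))$.
\end{proof}

\subsection{Governing equation}

Averaging over $L(t)$ turns the derivative along the diagonal into $\D$.

\begin{te}\label{chain}
Let $F\in C_b(\R^d_+)$ and $G\in C(\R^d_+)$ satisfy $|G(s)|\leq Ce^{c|s|}$ and
\[
F(s+r\ee)-F(s)=\int_0^rG(s+a\ee)\,da,\qquad s\in\R^d_+,\ r\geq0 .
\]
Then
\begin{equation}\label{chaineq}
\D_t\,\E F(L(t))=\E G(L(t))
\end{equation}
weakly. The equation holds classically if, in addition,
\begin{equation}\label{lip}
|F(s)-F(s')|\leq Ce^{c|s|}|s-s'|,\qquad 0\leq s'\leq s .
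\end{equation}
\end{te}

\begin{proof}
Put $u(t)=\E F(L(t))$ and $g(t)=\E G(L(t))$. Both are continuous, by
Proposition \ref{basic}(ii).

\emph{The weak equation.} By Proposition \ref{basic}(i),
\begin{equation}\label{shift}
\Delta_r(t):=\frac{u(t)-\E u(t-H(r))}{r}
=\frac1r\,\E\bigl[F(L(t))-F((L(t)-r\ee)^+)\bigr].
\end{equation}
We claim that $\Delta_r\to g$ boundedly on each cube $[\delta,N]^d\subset O$
as $r\to0$. Let $m=\min_jL_j(t_j)$, which is positive a.s. The event $\{m>r\}$
contributes
\[
\E\Bigl[\ind_{\{m>r\}}\frac1r\int_0^rG(L(t)-a\ee)\,da\Bigr]
\]
to \eqref{shift}, and this tends boundedly to $g(t)$. By \eqref{incl}, the
event $\{m\leq r\}$ is contained in $\{\max_jH_j(r)\geq\delta\}$, which is
independent of $L^{(r)}$. Set
\[
\omega(\varepsilon,M)=\sup\{|F(s)-F(s')|:|s'|\leq M,\ |s-s'|\leq\varepsilon\}.
\]
By Proposition \ref{basic}(i) and (ii), the contribution of $\{m\leq r\}$ is
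at most $C_\delta\,\E\,\omega(rd,|L(N\ee)|)$ in absolute value. This tends to
$0$ by bounded convergence, and the claim follows.

For $\psi\in C_c^\infty(O)$, a translation and Dynkin's formula for $H$ give
\[
\int\psi\,\Delta_r\,dt
=\int_{\R^d}u(t)\frac{\psi(t)-\E\psi(t+H(r))}{r}\,dt
=\frac1r\int_0^r\E\int_{\R^d}u(t-H(a))\,\D^*\psi(t)\,dt\,da .
\]
Since $\D^*\psi\in L^1(\R^d)$ by \eqref{W11}, letting $r\to0$ proves
\eqref{weak}.

\emph{The classical equation.} Assume \eqref{lip}, put $\kappa=cd$, and define
the continuous functions
\[
W_j(\tau)=\E\int_0^{L_j(\tau)}e^{\kappa r}dr
=\int_0^\infty e^{\kappa r}\,\PP(H_j(r)\leq\tau)\,dr,\qquad\tau\in\R .
\]
Let $t\in(0,N)^d$ and $y\in\R^d_+$. For every $r$ we have
$|L(t)|\leq rd+|L^{(r)}(N\ee)|$, and $L^{(r)}$ is independent of $H(r)$. Thus
\begin{align}
|u(t)-u(t-y)|
&\leq C\sum_j\int_0^\infty
\E\bigl[e^{c|L(t)|}\ind_{\{t_j-y_j<H_j(r)\leq t_j\}}\bigr]dr\notag\\
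&\leq C_N\sum_j\bigl(W_j(t_j)-W_j(t_j-y_j)\bigr).\label{major}
\end{align}
The integral of the last sum with respect to $\phi$ is $\sum_jw_j(t_j)$, where
\[
w_j(\tau)=\int_0^\infty\bigl(W_j(\tau)-W_j(\tau-a)\bigr)\nu_j(da).
\]

We show that $w_j$ is finite and continuous on $(0,\infty)$. If $b_j>0$, then
$L_j$ is Lipschitz with constant $1/b_j$. So $W_j$ is bounded and Lipschitz on
$(-\infty,N]$, and dominated convergence applies. If $b_j=0$, we use Kesten's
theorem that a subordinator without drift passes each fixed level by a jump:
$H_j(L_j(\tau))>\tau$ a.s.\ for every $\tau>0$
\cite[Chapter III, Theorem 4]{Bertoin}. Together with the compensation
formula, it gives
\begin{align*}
w_j(\tau)&=\E\int_0^\infty e^{\kappa r}\ind_{\{H_j(r)\leq\tau\}}
\,\nu_j(\tau-H_j(r),\infty)\,dr\\
&=\E\sum_{r>0}e^{\kappa r}\ind_{\{H_j(r-)\leq\tau<H_j(r)\}}
=\E e^{\kappa L_j(\tau)},
\end{align*}
which is finite and continuous.

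Hence $J(t)=\int(u(t)-u(t-y))\,\phi(dy)$ converges absolutely on $O$. The
majorant in \eqref{major} and its integral are both continuous in $t$, so $J$
is continuous by the generalized dominated convergence theorem. By Fubini's
theorem,
\[
\int\psi J\,dt=\int_{\R^d}u\,(\D^*\psi+\partial_b\psi)\,dt,
\qquad\psi\in C_c^\infty(O).
\]
The weak equation therefore says that $\partial_bu=g-J$ in the sense of
distributions on $O$. Since $u$ and $g-J$ are continuous, mollification shows
that this identity holds at every point.
\end{proof}

\begin{os}
For $F\in C_c^\infty(O)$, equation \eqref{chaineq} says that the law
$\ell(t,ds)$ of $L(t)$ solves $\D_t\ell=-\sum_j\partial_{s_j}\ell$. This is
the $d$-dimensional form of the equations in \cite[Theorem 3.6]{BMR}. The law
may charge any of the sets on which some coordinates coincide, but the proof
never has to separate these parts.
\end{os}

\section{Time-change of multivariate Markov processes}

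Let $E=E_1\times\dots\times E_d$ be a product of Polish spaces. Let $X$ be a
conservative time-homogeneous Markov process on $E$ with c\`adl\`ag paths,
independent of $H$. We assume that $(r,x)\mapsto P_rf(x)=\E_xf(X(r))$ is
continuous for $f\in C_b(E)$, as it is for every conservative Feller process.
We write $f\in D(A)$ and $Af=g$ if $f,g\in C_b(E)$ and
$P_rf-f=\int_0^rP_ag\,da$ pointwise for all $r$. For $\lambda>0$ the resolvent
$R_\lambda=\int_0^\infty e^{-\lambda r}P_r\,dr$ is a bijection from $C_b(E)$
onto $D(A)$, with inverse $\lambda-A$.

For $s,t\in\R^d_+$ consider the Markov kernels
\[
Q_sf(x)=\E_xf(X_1(s_1),\dots,X_d(s_d)),\qquad
U_tf(x)=\E\,Q_{L(t)}f(x)=\E_xf(Y(t)).
\]
The Markov property gives
\begin{equation}\label{markov}
Q_{s+r\ee}=P_rQ_s .
\end{equation}
For a product $f(x)=f_1(x_1)\cdots f_d(x_d)$ and $s_1\leq\dots\leq s_d$, it
also gives
\begin{equation}\label{nested}
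Q_sf=P_{r_1}\bigl(f_1P_{r_2}(f_2\cdots P_{r_d}f_d)\bigr),
\qquad r_j=s_j-s_{j-1},\quad s_0=0,
\end{equation}
and similarly for the other orderings. Products of bounded continuous
functions are convergence determining \cite[Proposition 3.4.6]{EK}. So
\eqref{nested} shows that $Q_sf(x)$ is continuous in $(s,x)$ for every
$f\in C_b(E)$, and then $U_tf(x)$ is continuous in $(t,x)$.

The \emph{backward equation} for $u\in C_b(\R^d_+\times E)$ is
\begin{equation}\label{back}
\D_tu(t,x)=Au(t,x).
\end{equation}
It holds weakly if, for all $\psi\in C_c^\infty(O)$, the function
$u_\psi=\int\psi(t)u(t,\cdot)\,dt$ belongs to $D(A)$ and
$Au_\psi=\int_{\R^d}u(t,\cdot)\D^*\psi(t)\,dt$. The \emph{forward equation}
for a weakly continuous family $(\mu_t)_{t\in\R^d_+}$ of probability measures
on $E$ is
\begin{equation}\label{forw}
\D_t\,\mu_t(f)=\mu_t(Af)\quad\text{weakly, for all } f\in D(A).
\end{equation}
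We say that \emph{the forward equation holds for $(X,H)$} if the laws
$\mu_t=U_t(x,\cdot)$ of \eqref{Y} satisfy \eqref{forw} for every $x\in E$.

For classical solutions we need a class of test functions. We call
$f\in C_b(E)$ \emph{admissible} if $Q_sf\in D(A)$ for all $s$, the function
$AQ_sf(x)$ is continuous in $(s,x)$, and
\[
\|Q_sf-Q_{s'}f\|\leq Ce^{c|s|}|s-s'|,\qquad0\leq s'\leq s .
\]
By \eqref{markov} we then have $\|AQ_sf\|\leq Ce^{c|s|}$. If the $X_j$ are
independent Markov processes, with semigroups $P^j$, then
$Q_s=P^1_{s_1}\otimes\dots\otimes P^d_{s_d}$. In that case every product of
functions from the domains of their generators is admissible. For dependent
components we use the following notion.

\begin{de}\label{regular}
The process $X$ is \emph{regular} if there is a Banach algebra of functions
$\K\subset D(A)$, containing the constants, such that:
\begin{itemize}
\item[(i)] $\|g\|+\|Ag\|\leq C\|g\|_\K$, and $(P_r)$ is a strongly continuous
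semigroup on $\K$;
\item[(ii)] fixing the values of some of the variables of $g\in\K$ gives an
element of $\K$ of norm at most $C\|g\|_\K$;
\item[(iii)] the products $f_1(x_1)\cdots f_d(x_d)$ with factors in $\K$
determine finite measures on $E$.
\end{itemize}
\end{de}

Markov chains on countable spaces with bounded jump rates are regular, with
$\K=C_b(E)$. L\'evy processes on $\R^d$ are regular, with $\K$ the space
$C^2_u$ of functions whose derivatives of order at most two are bounded and
uniformly continuous. The diffusions of Section 5 are regular too.

By (i), for $g\in\K$ the map $r\mapsto P_rg$ is continuously differentiable in
the supremum norm, with derivative $AP_rg=P_rAg$.

\begin{prop}\label{adm}
If $X$ is regular, then the products in Definition \ref{regular}(iii) are
admissible.
\end{prop}

\begin{proof}
The norm of $P_r$ on $\K$ is at most $Ce^{cr}$. The right-hand side of
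\eqref{nested} is a continuous $\K$-valued function of $(r_1,\dots,r_d)$, so
$Q_sf\in D(A)$ and $AQ_sf$ is continuous. Its partial derivative in $r_j$,
taken in the supremum norm, is obtained by replacing $P_{r_j}$ with
$AP_{r_j}$, and is bounded by $Ce^{c|s|}$. The same holds for every ordering
of the $s_j$. The Lipschitz bound follows by cutting the segment from $s'$ to
$s$ into finitely many pieces on which the ordering is constant.
\end{proof}

We can now state the main result.

\begin{te}\label{main}
Let $d\geq1$, and let $X$ and $H$ be as above.
\begin{itemize}
\item[(a)] For every $f\in C_b(E)$, the function $u(t,x)=\E_xf(Y(t))$ solves
the backward equation \eqref{back} weakly. It is the only weak solution in
$C_b(\R^d_+\times E)$ with its values on $\partial O\times E$. If $f$ is
admissible, then $u(t,\cdot)\in D(A)$ and \eqref{back} holds classically for
every $x$.
\item[(b)] If \eqref{C} holds, then the forward equation holds for $(X,H)$,
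and it holds classically for admissible $f$. For each $x$, the family
$U_t(x,\cdot)$ is the only solution of \eqref{forw} with its values on
$\partial O$.
\item[(c)] Conversely, suppose that the forward equation holds for $(X,H)$. If
$d=2$, or if $H$ has independent components, or if $X$ is regular, then
\eqref{C} holds.
\end{itemize}
In particular, for any $X$, the forward equation holds for all $H$ if and only
if \eqref{C} holds.
\end{te}

\begin{proof}
(a) Fix $x$. By \eqref{markov} and the identity $AR_1g=R_1g-g$, Theorem
\ref{chain} applies to $F(s)=R_1Q_sf(x)$ and $G(s)=R_1Q_sf(x)-Q_sf(x)$.
Writing $w=\int u(t,\cdot)\D^*\psi(t)\,dt\in C_b(E)$, we obtain
$R_1w=R_1u_\psi-u_\psi$. So $u_\psi=R_1(u_\psi-w)$ lies in $D(A)$, and
$Au_\psi=w$.

Let $v$ be the difference of two weak solutions with the same boundary values.
Applying $R_1$ to the equation, we find that $\D R_1v=R_1v-v$ weakly, for each
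fixed $x$. Proposition \ref{laplace} gives
\[
S(\eta)R_1\tilde v(\eta,\cdot)=R_1\tilde v(\eta,\cdot)-\tilde v(\eta,\cdot)
=AR_1\tilde v(\eta,\cdot).
\]
Both $S(\eta)-A$ and $R_1$ are injective. Hence $\tilde v=0$, and so $v=0$.

Let $f$ be admissible. Averaging the identity that defines $AQ_sf$ over
$s=L(t)$ shows that $U_tf\in D(A)$ and $AU_tf=\E\,AQ_{L(t)}f$. Now apply the
second part of Theorem \ref{chain} to $F(s)=Q_sf(x)$ and $G(s)=AQ_sf(x)$.

\smallskip
(b) For $f\in D(A)$, \eqref{markov} and \eqref{C} give
\[
Q_{s+r\ee}f-Q_sf=Q_s(P_rf-f)=\int_0^rQ_sP_aAf\,da=\int_0^rQ_{s+a\ee}Af\,da .
\]
Theorem \ref{chain}, with $F(s)=Q_sf(x)$ and $G(s)=Q_sAf(x)$, gives the
equation in both senses. If $v_t$ is the difference of two solutions with the
same boundary values, Proposition \ref{laplace} shows that the signed measure
$\tilde v(\eta)$ annihilates $(S(\eta)-A)D(A)=C_b(E)$. Hence $v_t=0$ for all
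$t$.

\smallskip
(c) We say that a kernel \emph{commutes} if it commutes with every $P_a$.

\emph{Step 1: every $U_t$ commutes.} Let $U_\psi=\int\psi(t)U_t\,dt$.
Comparing \eqref{forw} with (a), we get $AU_\psi f=U_\psi Af$ for $f\in D(A)$.
Taking $f=R_\lambda g$ gives $U_\psi R_\lambda=R_\lambda U_\psi$. By uniqueness
of Laplace transforms, $U_\psi$ commutes. Since $\psi$ is arbitrary,
continuity shows that $U_t$ commutes for all $t\in\R^d_+$, including
$t\in\partial O$.

\emph{Step 2: the first two cases.} Suppose that the $H_j$ are independent. By
Proposition \ref{basic}(iii), the variables $L_j(\theta_j/\eta_j)$ are
independent exponentials, and their rates $T_j(\eta_j)$ are arbitrary positive
numbers. Averaging Step 1 over $t_j=\theta_j/\eta_j$ shows that the bounded
continuous function $s\mapsto(P_aQ_s-Q_sP_a)f(x)$ has zero Laplace transform.
This proves \eqref{C}.

For arbitrary $H$, the same argument with $t=(\theta_j/\eta_j)\ee_j$ shows
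that every $Q_{r\ee_j}$ commutes. If $d=2$, every $Q_s$ has the form
$P_aQ_{r\ee_j}$ by \eqref{markov}, so \eqref{C} holds again.

\emph{Step 3: a factorization.} From now on $X$ is regular. We prove, by
induction on the size of $I\subset\{1,\dots,d\}$, that $Q_s$ commutes whenever
$\operatorname{supp}s\subset I$. The case $I=\emptyset$ is trivial. Fix
$I\neq\emptyset$, assume the statement for its proper subsets, and put
$Q^I_r=Q_{r\ee_I}$.

If $\operatorname{supp}s\subset I$, then $Q_s$ leaves $x_{I^c}$ unchanged. Let
$f$ depend only on $x_I$, let $k$ depend only on $x_{I^c}$, and let
$\operatorname{supp}s\subsetneq I$. By \eqref{markov} and the induction
hypothesis,
\[
Q_{s+r\ee_I}(kf)=kQ_{s+r\ee}f=kP_rQ_sf=kQ_sP_rf=Q_s(kP_rf)=Q_sQ^I_r(kf).
\]
Therefore
\begin{equation}\label{factor}
Q_{s+r\ee_I}=Q_sQ^I_r,\qquad\operatorname{supp}s\subsetneq I,\quad r\geq0 .
\end{equation}
Every vector of $\R^d_+$ supported in $I$ has the form $s+r\ee_I$ with $s,r$
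as in \eqref{factor}. So it remains to show that $Q^I_r$ commutes. Note that
$(Q^I_r)$ is not yet known to be a semigroup.

\emph{Step 4: the derivative of $Q^I_r$ at $r=0$ commutes.} For
$z\in\prod_{j\notin I}E_j$ let $E^z=\{x:x_{I^c}=z\}$. For $g\in\K$ let
$g^z(x)=g(x_I,z)$, and define $A_Ig=Ag^z$ on $E^z$. Since $Q^I_rg=P_rg^z$ on
$E^z$, regularity gives
\begin{equation}\label{AI}
\Bigl\|\frac{Q^I_rg-g}{r}\Bigr\|\leq C\|g\|_\K,\qquad
\lim_{r\to0}\frac{Q^I_rg-g}{r}=A_Ig\quad\text{uniformly on each }E^z .
\end{equation}
The function $A_Ig$ is bounded and Borel, and it is continuous on each $E^z$.
Put
\[
\tau_n=\sum_{j\in I}L_j(\theta_j/n)\,\ee_j,\qquad
m_n=\min_{j\in I}L_j(\theta_j/n),\qquad\rho_n=\tau_n-m_n\ee_I ,
\]
and $\lambda_n=S(n\ee_I)$. Then $\tau_n\to0$ a.s., the support of $\rho_n$ is
a proper subset of $I$, and $\lambda_nm_n$ is a standard exponential variable.
The kernel
\[
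B_n=\lambda_n\bigl(\E Q_{\tau_n}-\E Q_{\rho_n}\bigr)
\]
commutes: the first term does by Step 1, and the second by the induction
hypothesis. By \eqref{factor},
\[
B_ng(x)=\E[\lambda_nm_nZ_n],\qquad
Z_n=Q_{\rho_n}\Bigl(\frac{Q^I_{m_n}g-g}{m_n}\Bigr)(x).
\]
The measures $Q_{\rho_n}(x,\cdot)$ are carried by the set $E^z$ containing
$x$, and they converge weakly to $\delta_x$ a.s. By \eqref{AI}, the $Z_n$ are
uniformly bounded and converge to $A_Ig(x)$ a.s., hence in $L^2$. By the
Cauchy--Schwarz inequality, $B_ng\to A_Ig$ boundedly and pointwise. Passing to
the limit in $P_aB_ng=B_nP_ag$, we obtain
\begin{equation}\label{PA}
P_aA_Ig=A_IP_ag,\qquad g\in\K,\quad a\geq0 .
\end{equation}

\emph{Step 5: $Q^I_r$ commutes.} If $f\in\K$ depends only on $x_I$, then
$Af=A_If$, and \eqref{PA} gives
\begin{equation}\label{ode}
\frac{d}{dr}P_rf=P_rA_If=A_IP_rf
\end{equation}
in the supremum norm. Take such an $f$, take $k\in\K$ depending only on
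$x_{I^c}$, and let $g=kf$. Fix $a$ and $z$, and set
\[
V(r)=P_r\bigl((P_ag)^z\bigr)-P_a(kP_rf)\in\K .
\]
On $E^z$ we have $V(r)=Q^I_rP_ag-P_aQ^I_rg$; in particular $V(0)=0$ there.
Apply \eqref{ode} to $(P_ag)^z$ and to $f$. The operator $A_I$ commutes with
multiplication by $k$ and, by \eqref{PA}, with $P_a$. It follows that
$V'(r)=A_IV(r)$. By \eqref{AI},
\[
V(r+\varepsilon)=Q^I_\varepsilon V(r)+o(\varepsilon)
\quad\text{uniformly on }E^z,\text{ as }\varepsilon\downarrow0 .
\]
The Markov kernel $Q^I_\varepsilon$ preserves $E^z$. So the continuous
function $N(r)=\sup_{E^z}|V(r)|$ satisfies
$N(r+\varepsilon)\leq N(r)+o(\varepsilon)$ for every $r$, and is therefore
non-increasing. As $N(0)=0$, we get $N\equiv0$. Since $z$ is arbitrary,
$Q^I_rP_ag=P_aQ^I_rg$ on $E$. By Definition \ref{regular}(iii), $Q^I_r$
commutes, which completes the induction.
\end{proof}

\begin{os}
The boundary values in (a) are themselves determined by the equation. For
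$f_j\in C_b(E_j)$ put $u_I(t_I,x)=\E_x\prod_{j\in I}f_j(X_j(L_j(t_j)))$, and
let $\D^I$ be the operator \eqref{D} of the subordinator $H_I$. The proof of
(a), with the time variables $t_I$ only, shows inductively that $(u_I)$ is the
unique bounded continuous weak solution of the triangular system
\[
\D^Iu_I=Au_I\quad(I\neq\emptyset),\qquad
u_I\big|_{t_j=0}=f_j\,u_{I\setminus\{j\}}\quad(j\in I),\qquad u_\emptyset=1 .
\]
This system characterizes the law of $Y(t)$ for every $X$.
\end{os}

\begin{os}
Let $E=\R^d$ and $x=0$. If $f$ vanishes on the coordinate hyperplanes, then
$\mu_t(f)=0$ for $t\notin O$. For such $f$, equation \eqref{forw} is the weak
form of \eqref{old}. The other test functions see the source terms on the
hyperplanes, which are all contained in the convention $\mu_t=\mu_{t^+}$.

Part (c) concerns the equation on the whole space and for all starting points.
We do not know whether its extra hypothesis can be dropped, that is, whether
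one $H$ with dependent components suffices when $d\geq3$ and $X$ is not
regular.
\end{os}

\begin{ex}\label{examples}
Condition \eqref{C} holds in each of the following cases, because the kernels
$Q_s$, which include $P_r=Q_{r\ee}$, commute with one another.
\begin{itemize}
\item[(i)] The $X_j$ are independent Markov processes. Here
$Q_s=\bigotimes_jP^j_{s_j}$, and we obtain the equation of
\cite[Theorem 4.1]{BMR} in every dimension.
\item[(ii)] $X$ is a L\'evy process on $\R^d$ or $\mathbb Z^d$. Here each
$Q_s$ is a convolution operator.
\item[(iii)] $X_j(r)=Z_j(\sigma_j(r))$, where the $Z_j$ are independent Markov
processes with semigroups $P^j$ and $\sigma$ is an independent multivariate
subordinator, as in \cite{BPS}. Here
$Q_s=\E\bigotimes_jP^j_{\sigma_j(s_j)}$.
\end{itemize}
Moreover, if two independent Markov processes satisfy \eqref{C}, so does the
pair, since its kernels $Q_s$ are tensor products.
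\end{ex}

\begin{ex}
Let $X$ be a Poisson process with common shocks: it starts at $0$ and jumps by
$\ee_I$ at rate $\xi_I$, for each $I\neq\emptyset$. By Proposition \ref{adm}
and Theorem \ref{main}(b), the probabilities $p(t,k)=\PP(Y(t)=k)$ satisfy
\[
\D_t\,p(t,k)=\sum_{I\neq\emptyset}\xi_I\bigl(p(t,k-\ee_I)-p(t,k)\bigr),
\qquad k\in\mathbb Z^d,
\]
classically. The bivariate fractional Poisson process of \cite{BMR} is the
case $d=2$, $\xi_{\{1,2\}}=0$, with $H$ stable.
\end{ex}

\section{Anomalous diffusion with interacting coordinates}

Let $X$ be the diffusion on $\R^d$ with generator
\begin{equation}\label{gen}
A=\frac12\sum_{j,k}a_{jk}(x)\partial_j\partial_k+\sum_j\beta_j(x)\partial_j ,
\end{equation}
where the symmetric matrix $(a_{jk})$ is uniformly elliptic and all
coefficients belong to $C_b^\infty$, that is, they are bounded together with
all their derivatives.

Such a process is regular, with $\K=C^2_u$. Indeed, differentiating the
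stochastic flow \cite{Kunita} gives the standard bounds
$\|P_rg\|_{C^n}\leq C_ne^{c_nr}\|g\|_{C^n}$ for $g\in C_b^n$. For $g\in C_b^3$,
interpolation then shows that $P_rg\to g$ in $C_b^2$ as $r\to0$, and $C_b^3$
is dense in $C^2_u$. The other requirements follow from It\^o's formula or are
immediate.

\begin{te}\label{rigid}
Let $X$ be as in \eqref{gen}, and fix any $H$. The forward equation holds for
$(X,H)$ if and only if the following is true. Each $a_{jj}$ depends only on
$x_j$ and, after the change of variables
\begin{equation}\label{lamperti}
x_j\longmapsto\int_0^{x_j}a_{jj}(v)^{-1/2}dv,\qquad j=1,\dots,d,
\end{equation}
the process splits into two independent diffusions $X_J$ and $X_{J^c}$
(either block may be empty), where
\begin{itemize}
\item[(i)] $X_J$ is a Brownian motion with constant drift and covariance;
\item[(ii)] $X_{J^c}$ has generator $\frac12\Delta+\nabla\log h\cdot\nabla$,
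where $h=h(x_{J^c})$ is smooth and positive and, for some functions $q_j$ of
one variable,
\[
\partial_j^2h=q_j(x_j)\,h,\qquad j\notin J .
\]
\end{itemize}
\end{te}

\begin{proof}
By Theorem \ref{main} we have to show that this structure is equivalent to
\eqref{C}. When each $a_{jj}$ depends only on $x_j$, the Lamperti
transformation \eqref{lamperti} preserves the class \eqref{gen}. It acts on
each coordinate separately, so it conjugates all the kernels $Q_s$ and does
not affect \eqref{C}.

\emph{Necessity.} For $g\in C_b^\infty$, the limit in \eqref{AI} is
\[
A_Ig=\frac12\sum_{j,k\in I}a_{jk}\partial_j\partial_kg
+\sum_{j\in I}\beta_j\partial_jg .
\]
Differentiating $P_aQ^I_rg=Q^I_rP_ag$ at $r=0$ gives \eqref{PA}. Since
$Ag\in\K$, we have $(P_ag-g)/a\to Ag$ in $\K$, so we may differentiate again
at $a=0$. Thus the commutator $[A,A_I]=AA_I-A_IA$ vanishes as a differential
operator, for every $I$. Write $A_j=A_{\{j\}}$.

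The third-order symbol of $[A,A_j]$, divided by $\xi_j/2$, gives
\begin{equation}\label{third}
\xi_j\sum_{k,l}a_{kl}\,(\partial_la_{jj})\,\xi_k
=a_{jj}\sum_{k,l}(\partial_ja_{kl})\,\xi_k\xi_l,\qquad\xi\in\R^d .
\end{equation}
Taking $\xi=\ee_k$ with $k\neq j$, we get $\partial_ja_{kk}=0$. So we can apply
\eqref{lamperti} and assume that $a_{jj}=1$ for all $j$. In the new variables
the left-hand side of \eqref{third} is zero. Hence $(a_{jk})$ is a constant
positive definite matrix $\Gamma$ with unit diagonal.

A direct computation now gives
\[
[A,A_j]=\sum_k\bigl((\Gamma\nabla\beta_j)_k-\partial_j\beta_k\bigr)
\partial_j\partial_k+(A\beta_j)\partial_j-\sum_k(A_j\beta_k)\partial_k .
\]
Therefore, with $\beta=(\beta_1,\dots,\beta_d)$,
\begin{align}
\Gamma\nabla\beta_j&=\partial_j\beta\qquad\text{for all }j,\label{second}\\
A_j\beta_k&=0\qquad\quad\text{for all }j\neq k.\label{first}
\end{align}

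Let $J$ be the set of those $j$ for which $\Gamma_{jk}\neq0$ for some
$k\neq j$, and take such a pair $j,k$. Since
$A_{\{j,k\}}-A_j-A_k=\Gamma_{jk}\partial_j\partial_k$, we have
$[A,\partial_j\partial_k]=0$. The second-order symbol of this commutator gives
\[
\xi_k\,(\partial_j\beta\cdot\xi)+\xi_j\,(\partial_k\beta\cdot\xi)=0,
\qquad\xi\in\R^d .
\]
Setting $\xi_j=0$, we find $\partial_j\beta_l=0$ for all $l\neq j$. So
$\partial_j\beta=\gamma\,\ee_j$ with $\gamma=\partial_j\beta_j$. By
\eqref{second}, $\nabla\beta_j=\gamma\,\Gamma^{-1}\ee_j$, and the $j$-th
component of this identity reads $\gamma=\gamma\,(\Gamma^{-1})_{jj}$.

By the Cauchy--Schwarz inequality $\Gamma_{jj}(\Gamma^{-1})_{jj}\geq1$, with
equality only if $\ee_j$ is an eigenvector of $\Gamma$. This is excluded by
$\Gamma_{jk}\neq0$. Hence $(\Gamma^{-1})_{jj}>1$ and $\gamma=0$. Thus
$\partial_j\beta=0$ and $\nabla\beta_j=0$ for every $j\in J$. In other words,
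$\beta_J$ is constant and $\beta_{J^c}$ depends only on $x_{J^c}$. By the
definition of $J$, the matrix $\Gamma$ is block diagonal and its $J^c$ block
is the identity. This proves the splitting and (i).

For $j,k\notin J$, equation \eqref{second} says that
$\partial_k\beta_j=\partial_j\beta_k$. So $\beta_{J^c}=\nabla\log h$ for a
smooth positive $h$. If moreover $j\neq k$, then by \eqref{first}
\[
\partial_k\Bigl(\frac{\partial_j^2h}{h}\Bigr)
=\partial_k(\partial_j\beta_j+\beta_j^2)
=\partial_j^2\beta_k+2\beta_j\partial_j\beta_k=2A_j\beta_k=0 .
\]
This proves (ii).

\emph{Sufficiency.} By Example \ref{examples} we may assume that
$J=\emptyset$. The functions $\nabla\log h=\beta$ and
$q_j=\partial_j\beta_j+\beta_j^2$ are bounded. Let $B$ be a standard Brownian
motion started at $x$, and put
\[
M_j(r)=\exp\Bigl(-\frac12\int_0^rq_j(B_j(v))\,dv\Bigr),\qquad
K^j_rg(x)=\E\bigl[M_j(r)\,g(x_1,\dots,B_j(r),\dots,x_d)\bigr].
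\]
By It\^o's formula, $h(B(r))\prod_jM_j(r)/h(x)$ is the stochastic exponential
of $\int\beta(B)\cdot dB$. By Girsanov's theorem it is the density of the law
of $X$ with respect to that of $B$ on $[0,r]$. If only the $j$-th coordinate
moves, the same computation gives a stochastic exponential with bounded
integrand, so $K^j_rh=h$.

Take $r\geq\max_js_j$ and condition on the paths $B_j|_{[0,s_j]}$,
$j=1,\dots,d$. The independence of the $B_j$ and the identities
$K^j_{r-s_j}h=h$ give
\[
Q_sf=h^{-1}K^1_{s_1}\cdots K^d_{s_d}(hf).
\]
The Feynman--Kac semigroups $K^j$ act on different variables, so they commute.
Hence the kernels $Q_s$ commute with one another, and \eqref{C} holds.
\end{proof}

\begin{ex}
The Doob transforms in (ii) include processes whose coordinates interact. With
$h(x)=\cosh(x_1+\dots+x_d)$ we see that the forward equation holds, for every
$H$, when
\[
dX_j=\tanh(X_1+\dots+X_d)\,dr+dB_j,\qquad j=1,\dots,d .
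\]
On the other hand, it fails for every $H$ when $dX_1=\tanh(X_2)\,dr+dB_1$ and
$dX_2=dB_2$, because this drift is not a gradient.
\end{ex}

\begin{co}
Let $X$ be as in \eqref{gen} and ergodic, in the sense that there is a
probability measure $\pi$ such that $P_r(x,\cdot)\to\pi$ weakly as
$r\to\infty$, for every $x$. Then, for any $H$, the forward equation holds for
$(X,H)$ if and only if $X_1,\dots,X_d$ are independent one-dimensional
diffusions.
\end{co}

\begin{proof}
Sufficiency is Example \ref{examples}(i). For necessity we use \eqref{C} and
the coordinates of Theorem \ref{rigid}. A Brownian motion with drift has no
limit law, so $J=\emptyset$ and $(a_{jk})$ is the identity. Let
$f\in C_b^\infty$ depend only on $x_k$, and let $j\neq k$. Then
$Q_{r\ee_j}f=f$, so \eqref{C} gives
\[
P_af(x)=Q_{r\ee_j}P_af(x)\longrightarrow
\int P_af(x_1,\dots,y_j,\dots,x_d)\,\pi(dy)\qquad\text{as }r\to\infty .
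\]
The limit does not depend on $x_j$. Hence $P_af$, and therefore $Af$, depend
only on $x_k$. It follows that $\beta_k$ depends only on $x_k$, for every $k$.
\end{proof}

We end with two Gaussian examples, which concern equation \eqref{old} itself:
the starting point is $0$ and the coordinate hyperplanes are excluded. In the
first the equation holds pointwise, and in the second it fails.

\begin{ex}
Let $X$ be a centred Brownian motion with positive definite covariance
$\Gamma$. For $s\in O$, the measure $Q_s(0,\cdot)$ has a Gaussian density
$n(s,y)$ with covariance $\Sigma_{jk}(s)=\Gamma_{jk}\min(s_j,s_k)$. Writing
$\min(s_j,s_k)=\int_0^\infty\ind_{\{r<s_j\}}\ind_{\{r<s_k\}}dr$, we see that
$\xi\cdot\Sigma(s)\xi$ is comparable to $\sum_js_j\xi_j^2$. Hence, for every
multi-index $\alpha$,
\[
|\partial_y^\alpha n(s,y)|
\leq C_\alpha\prod_js_j^{-(1+\alpha_j)/2}e^{-cy_j^2/s_j}.
\]
If no $y_j$ is zero, these derivatives are bounded in $s$, locally uniformly
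in $y$, and extend continuously by $0$ to $\partial O$. For each ordering of
the $s_j$, the derivatives $\partial_{s_j}n$ are linear combinations of second
derivatives in $y$, with constant coefficients. So $F=n(\cdot,y)$ satisfies
\eqref{lip}. Since $\Sigma(s+r\ee)=\Sigma(s)+r\Gamma$, Theorem \ref{chain}
shows that the density $p(t,y)=\E\,n(L(t),y)$ of $Y(t)$ solves
\[
\D_t\,p(t,y)=\frac12\sum_{j,k}\Gamma_{jk}\,\partial_{y_j}\partial_{y_k}p(t,y),
\qquad t\in O,\quad y_1\cdots y_d\neq0,
\]
classically, for every $H$.
\end{ex}

\begin{ex}
Let $d=2$ and $dX_j=-X_j\,dr+dB_j$, where $B$ is a Brownian motion with
covariance $\Gamma_{11}=\Gamma_{22}=1$, $\Gamma_{12}=\varrho$ and
$0<|\varrho|<1$. The measure $Q_s(0,\cdot)$ is centred Gaussian, with
covariance
\[
\Sigma_{jk}(s)=\tfrac12\Gamma_{jk}\bigl(e^{-|s_j-s_k|}-e^{-s_j-s_k}\bigr).
\]
The derivative of $\Sigma_{jk}$ along $\ee$ is
$\Gamma_{jk}e^{-|s_j-s_k|}-2\Sigma_{jk}$. Let $f(y)=\chi(y_1)\chi(y_2)$, with
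$\chi$ as in the proof of Proposition \ref{laplace}. Then $f\in D(A)$, and $f$
is supported in $[1,\infty)^2$. Gaussian integration by parts gives
\begin{align*}
\partial_{\ee}Q_sf(0)&=\frac12\sum_{j,k}
\bigl(\Gamma_{jk}e^{-|s_j-s_k|}-2\Sigma_{jk}(s)\bigr)
Q_s(\partial_j\partial_kf)(0),\\
Q_sAf(0)&=\frac12\sum_{j,k}\bigl(\Gamma_{jk}-2\Sigma_{jk}(s)\bigr)
Q_s(\partial_j\partial_kf)(0).
\end{align*}
By Theorem \ref{chain}, the law $\mu_t$ of $Y(t)$ satisfies
\[
\D_t\,\mu_t(f)-\mu_t(Af)
=-\varrho\,\E\Bigl[\bigl(1-e^{-|L_1(t_1)-L_2(t_2)|}\bigr)
\chi'(Y_1(t))\,\chi'(Y_2(t))\Bigr].
\]
For $t\in O$, the conditional law of $Y(t)$ given $L(t)$ has a positive
density. So the right-hand side is non-zero whenever
$\PP(L_1(t_1)\neq L_2(t_2))>0$, which is the case for fixed $t_1$ and large
$t_2$. If \eqref{forw} held for all test functions in
$C_c^\infty((0,\infty)^2)$, a cut-off at infinity would extend it to $f$. Thus
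\eqref{old} fails for correlated Ornstein--Uhlenbeck processes, whatever the
subordinator.
\end{ex}

\begin{thebibliography}{99}

\bibitem{BM} B. Baeumer, M.M. Meerschaert. Stochastic solutions for fractional
Cauchy problems. \emph{Fract. Calc. Appl. Anal.} 4 (2001), 481--500.

\bibitem{BPS} O.E. Barndorff-Nielsen, J. Pedersen, K. Sato. Multivariate
subordination, self-decomposability and stability. \emph{Adv. Appl. Probab.}
33 (2001), 160--187.

\bibitem{BF1} A. Baule, R. Friedrich. Joint probability distributions for a
class of non-Markovian processes. \emph{Phys. Rev. E} 71 (2005), 026101.

\bibitem{BF2} A. Baule, R. Friedrich. A fractional diffusion equation for
two-point probability distributions of a continuous-time random walk.
\emph{Europhys. Lett.} 77 (2007), 10002.

\bibitem{BMR} L. Beghin, C. Macci, C. Ricciuti. Random time-change with
inverses of multivariate subordinators: governing equations and fractional
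dynamics. \emph{Stochastic Process. Appl.} 130 (2020), 6364--6387.

\bibitem{Bertoin} J. Bertoin. \emph{L\'evy Processes}. Cambridge University
Press, 1996.

\bibitem{Busani} O. Busani. Finite dimensional Fokker--Planck equations for
continuous time random walks. arXiv:1510.01150.

\bibitem{Chen} Z.-Q. Chen. Time fractional equations and probabilistic
representation. \emph{Chaos Solitons Fractals} 102 (2017), 168--174.

\bibitem{EK} S.N. Ethier, T.G. Kurtz. \emph{Markov Processes: Characterization
and Convergence}. Wiley, 1986.

\bibitem{IR} F. Iafrate, C. Ricciuti. Some families of random fields related
to multiparameter L\'evy processes. arXiv:2211.00346.

\bibitem{Kol} V.N. Kolokoltsov. On fully mixed and multidimensional extensions
of the Caputo and Riemann--Liouville derivatives, related Markov processes and
fractional differential equations. \emph{Fract. Calc. Appl. Anal.} 18 (2015),
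1039--1073.

\bibitem{Kunita} H. Kunita. \emph{Stochastic Flows and Stochastic Differential
Equations}. Cambridge University Press, 1990.

\bibitem{MaiS} J.-F. Mai, M. Scherer. L\'evy-frailty copulas.
\emph{J. Multivariate Anal.} 100 (2009), 1567--1585.

\bibitem{MS} M.M. Meerschaert, H.-P. Scheffler. Triangular array limits for
continuous time random walks. \emph{Stochastic Process. Appl.} 118 (2008),
1606--1633.

\bibitem{Toaldo} B. Toaldo. Convolution-type derivatives, hitting-times of
subordinators and time-changed $C_0$-semigroups. \emph{Potential Anal.} 42
(2015), 115--140.

\bibitem{VT} M. Veillette, M.S. Taqqu. Using differential equations to obtain
joint moments of first-passage times of increasing L\'evy processes.
arXiv:0906.5083.

\bibitem{VK} P. Vishwakarma, K.K. Kataria. Time-changed multiparameter Poisson
processes and martingales. arXiv:2501.09543.

\end{thebibliography}

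\end{document}
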